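\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hp}{\mathcal{H}_{\rm phys}}
\newcommand{\Zh}{\widehat{Z}}

\begin{document}

\title{Local reformulation of non-abelian gauge theories\\ in terms of independent gauge invariant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We rewrite lattice gauge theories with any compact connected Lie group in terms of independent gauge invariant variables, and determine when this is compatible with locality. Frames built from two loops in each block of the lattice reduce the gauge group to its center by a strictly local change of variables. In two or more spatial dimensions, we then prove that the physical Hilbert space is locally equivalent to an unconstrained tensor product if and only if the matter in a bounded region can carry every charge of the center. Lattice quantum chromodynamics (QCD) with dynamical quarks is therefore exactly equivalent to a finite range Hamiltonian with no Gauss law and no auxiliary fields, and it has convergent finite dimensional truncations of the same kind. When the condition fails, as in quantum electrodynamics or pure $SU(n)$ theory, the range of every such equivalence grows linearly with the size of the system. For pure gauge theories on an open planar lattice we still obtain an unconstrained dual Hamiltonian of finite range.
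\end{abstract}

\maketitle

\section{Introduction}

Gauge fields mediate the strong and electroweak interactions, and they emerge in many strongly correlated systems. Their standard non-perturbative definition, lattice gauge theory \cite{Wilson,KS}, uses more variables than there are physical degrees of freedom. This is harmless in Monte Carlo calculations. In the Hamiltonian formalism, on which tensor networks and quantum simulators are based, it confines the physical states to a subspace selected by the Gauss law, which every approximation and every device has to respect.

One would therefore like to work with variables that are both gauge invariant and independent. For abelian theories on hypercubic lattices, Fontana, Pinto Barros and Trombettoni \cite{FPT} obtained such variables from strips of plaquettes and dressed matter fields. Their variables extend across the whole system. They left open the non-abelian case, the treatment of non-bipartite lattices, the Hamiltonian for dynamical gauge fields and the possibility of restoring locality.

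Non-abelian constructions meet the same difficulty. Those based on a maximal tree or on independent loops \cite{Creutz,LWB,Watson,LO,GKB} remove the redundancy but are non-local. The loop-string-hadron formulation \cite{LSH}, the local form of the duality of Ref.~\cite{MR} and the elimination of fermions of Ref.~\cite{ZC} are local but retain constraints. Formulations with both properties are known in special cases: pure abelian theories in the plane \cite{Wegner,KaS}, scalar matter that allows a unitary gauge \cite{FS,Hategan}, and $\mathbb{Z}_2$ gauge fields coupled to fermions \cite{CKR}. The most recent non-abelian results are negative. Canonical changes to plaquette variables necessarily produce long range terms \cite{Garofalo}. For $SU(n)$ with staggered fermions in $(1+1)$ dimensions, no encoding without redundancy keeps the electric energy local \cite{Li}.

Here we ask for a reformulation such that: {\it i)} its variables are gauge invariant and independent; {\it ii)} it applies to any compact connected gauge group, with matter, on general lattices; {\it iii)} it maps local operators to local operators, in both directions. We meet {\it i)} and {\it ii)} in general, and we give a necessary and sufficient condition for {\it iii)}. The condition involves only the center of the group. It holds for QCD in $(2+1)$ and $(3+1)$ dimensions, for which, to our knowledge, no local formulation without constraints was available. It fails for quantum electrodynamics (QED), so the linear extent of the variables of Ref.~\cite{FPT} cannot be avoided there.

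Several ingredients come from earlier work. Fixing a gauge up to the center with two adjoint fields is the idea of the Laplacian center gauge \cite{dFP}, which extends the abelian projection \cite{tHooft}. Loops inside small cubes were treated as adjoint fields in Ref.~\cite{FGO}, and two loops fix the global $SU(2)$ frame in Ref.~\cite{GKB}. Bunner and Jones \cite{BJ} used infinite multiplicities, supplied by ancillas, to factorize anyon chains; in our case the gauge field supplies them. A relation between factorization and completeness of the charged spectrum was put forward in Ref.~\cite{Harlow}, and its algebraic side is studied in Refs.~\cite{CHMP,HSSS}. For finite abelian groups, a completeness condition like ours appears in the study of random circuits \cite{Wang}.

Section~\ref{sec:setup} fixes the notation and states the results. Section~\ref{sec:block} reduces the gauge group to its center, and Sec.~\ref{sec:center} removes the center locally when it is screened. Section~\ref{sec:nogo} proves that screening is necessary. Pure gauge theories in the plane and QCD are treated in Secs.~\ref{sec:pure} and \ref{sec:qcd}. Further applications and our conclusions are in Secs.~\ref{sec:appl} and \ref{sec:concl}.

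\section{\label{sec:setup}Gauge theories with a compact group}

\subsection{Basic quantities and locality}

Let $G$ be a non-trivial compact connected Lie group, $Z$ its center and $\Zh$ the group of characters of $Z$, written additively. Thus $\Zh=\mathbb{Z}_n$ for $SU(n)$ and $\Zh=\mathbb{Z}$ for $U(1)$. The lattice is a finite connected graph. The link variables $U_{xy}=U_{yx}^{-1}\in G$ and the matter fields transform as
\begin{equation}
U_{xy}\to g_xU_{xy}g_y^{-1},\qquad \psi_x\to g_x\psi_x ,
\label{eq:gauge}
\end{equation}
where the representation of $\psi$ is understood.

In the Hamiltonian formalism each site carries a separable matter space $\cF_x$ with a unitary representation of $G$, and we write $\rho(g)$ for the action on $\cF=\bigotimes_x\cF_x$. All tensor products are graded by the fermion parity. The space $\Hp$ consists of the square integrable $\cF$-valued wave functions with $\Psi(g\cdot U)=\rho(g)\Psi(U)$. We call {\it observable} a bounded operator, even or odd, that commutes with all gauge transformations. Unbounded operators, such as the electric energy $E_\ell^2$ of a link, are handled through their spectral projectors.

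A {\it reformulation of range $r$} is a unitary map
\begin{equation}
\cW:\ \Hp\longrightarrow\cK=\bigotimes_j\cK_j
\label{eq:W}
\end{equation}
onto a full tensor product, whose factors are placed at positions on the lattice. It must preserve the parity of operators and satisfy, for every region $X$:
\begin{itemize}
\item[(L1)] if $O$ is an observable supported in $X$, then $\cW O\cW^\dagger$ is supported within distance $r$ of $X$;
\item[(L2)] every bounded operator on $\cK$ supported in $X$ equals $\cW O\cW^\dagger$ for an observable $O$ supported within distance $r$ of $X$.
\end{itemize}
Since $\cW$ is onto, no constraint is left and every vector of $\cK$ is physical. If $r$ does not depend on the size of the lattice, (L1) turns any gauge invariant Hamiltonian of finite range into an unconstrained one of finite range.

We assume that the matter content is periodic, and we denote by $Q\subset\Zh$ the set of central charges that occur in one unit cell. We also assume $0\in Q=-Q$. This holds for complex scalars and for Dirac or staggered fermions with charges measured from half filling. For finite $Z$ it can always be arranged by enlarging the unit cell. A set of $m$ unit cells carries the charges $mQ=Q+\dots+Q$. We say that the center is {\it screened} if
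\begin{equation}
mQ=\Zh\quad\text{for some finite } m .
\label{eq:screen}
\end{equation}

\subsection{\label{sec:main}Main idea and results}

We divide the lattice into {\it blocks}: connected sets of sites, each containing at least two independent loops. A generic pair of elements of $G$ commutes only with the center. Two loops therefore give each block its own color frame, defined up to $Z$, and no string to a distant reference point is needed for the non-abelian part of the field. What remains is an abelian Gauss law for $Z$. If the center is screened, we solve this law for the charge of each block, which is a local operation.

We prove the following statements. In (B)--(E) the lattice is hypercubic, in $d\ge2$ spatial dimensions, with open (OBC) or periodic (PBC) boundary conditions. The blocks are cubes of a suitable fixed side $b$ made of unit cells, the linear size $N\geq3b$ is a multiple of $b$, and distances are taken in the maximum norm.
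\begin{itemize}
\item[(A)] On any graph divided into blocks, a local change of variables reduces the gauge group to one copy of $Z$ per block. Strings with values in $Z$ then give independent variables, with a product measure and a local action. They are gauge invariant, up to a global central transformation of the matter.
\item[(B)] If the center is screened, there is a reformulation whose range is independent of $N$, for both OBC and PBC.
\item[(C)] If the center is not screened, then for large $N$ every reformulation has $r\ge N/4-O(b)$ with PBC and $r>N/(12d)$ with OBC.
\item[(D)] If $d=2$, the boundaries are open and $Q=\{0\}$, there is a unitary map \eqref{eq:W} that satisfies (L1) for all rectangles $X$, with $r$ independent of $N$.
\item[(E)] For $SU(n)$ with fundamental fermions, the factors in (B) have finite dimensional truncations whose energy levels converge from above to the exact ones.
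\end{itemize}
Statements (B) and (C) together are the main result.

\section{\label{sec:block}Block construction}

\subsection{The frame of two loops}

We first show that almost every pair $(A,B)\in G\times G$ has a unique decomposition
\begin{equation}
(A,B)=(\omega A'\omega^{-1},\omega B'\omega^{-1}),\qquad \omega\in G/Z,\quad y=(A',B')\in Y ,
\label{eq:frame}
\end{equation}
for an explicit set $Y$. We use standard facts on maximal tori and roots \cite{BtD}.

Let $T$ be a maximal torus. The elements of $T$ with trivial stabilizer in the Weyl group form an open set of full measure, and their centralizer in $G$ is $T$. Let $T_+$ be a Borel fundamental domain for the Weyl group in this set. By the Weyl integration formula, almost every $A$ is conjugate to a unique $A'\in T_+$, and the conjugating element is fixed up to right multiplication by $T$.

To remove this ambiguity, take for each simple root $\alpha$ a root vector $X_\alpha$ and the coroot $H_\alpha$. With an invariant Hermitian product on the complexified Lie algebra, define
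\begin{equation}
f_\alpha(B)=\langle X_\alpha,{\rm Ad}(B)H_\alpha\rangle ,\qquad\text{so that}\qquad f_\alpha(\tau B\tau^{-1})=\alpha(\tau)f_\alpha(B),\quad\tau\in T .
\end{equation}
The function $f_\alpha$ is real analytic, and its derivative at the identity is non-zero because $[H_\alpha,X_\alpha]=2X_\alpha$. Since $G$ is connected, $f_\alpha$ vanishes only on a null set. The map $\tau\mapsto(\alpha(\tau))_\alpha$ has kernel $Z$, and it reaches every set of phases because the simple roots are linearly independent. Hence exactly one element of $T/Z$ makes all the $f_\alpha$ positive. This proves Eq.~\eqref{eq:frame}, on a conjugation invariant set of full measure, with
\begin{equation}
Y=T_+\times\{B'\in G:\ f_\alpha(B')>0\ \text{for all simple }\alpha\}.
\end{equation}

Conjugating $(A,B)$ by $g$ sends $\omega$ to $g\omega$, leaves $y$ fixed and preserves the Haar measure. By uniqueness of the invariant measure on $G/Z$,
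\begin{equation}
dA\,dB=d\omega\,d\nu(y)
\label{eq:nu}
\end{equation}
for a probability measure $\nu$. Its marginal on $T_+$ is the Weyl measure, so $L^2(Y,\nu)$ is infinite dimensional.

For $SU(n)$ we take $A'={\rm diag}(e^{i\theta_1},\dots,e^{i\theta_n})$, with $\sum_i\theta_i=0$ and $\theta_1>\dots>\theta_n>\theta_1-2\pi$. In place of the $f_\alpha$ we use the entries $B_{i,i+1}$, which transform in the same way. For $SU(2)$ the coordinates on $Y$ are the eigenphases $\theta,\beta\in(0,\pi)$ of the two loops and the angle $\eta$ between their axes, with $d\nu=(2/\pi^2)\sin^2\theta\,\sin^2\beta\,\sin\eta\;d\theta\,d\beta\,d\eta$.

\subsection{New variables and the action}

In each block $c$ we choose a site $x_c$, a spanning tree and two internal links outside the tree. All the other links of the lattice are called {\it free}. Among them, those that join different blocks are called {\it external}.

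Let $t_x$ be the product of the links along the tree from $x_c$ to $x\in c$, so that $t_x\to g_{x_c}t_xg_x^{-1}$. The two chosen links give loops $A_c$ and $B_c$ of the form $t_xU_{xx'}t_{x'}^{-1}$, which are conjugated by $g_{x_c}$. They define $\omega_c$ and $y_c$ through Eq.~\eqref{eq:frame}. We fix a Borel section $s:G/Z\to G$ and set
\begin{equation}
\Phi_x=s(\omega_c)^{-1}t_x,\qquad U'_{xx'}=\Phi_xU_{xx'}\Phi_{x'}^{-1},\qquad\psi'_x=\Phi_x\psi_x .
\label{eq:new}
\end{equation}
The dressing $\Phi_x$ depends only on the links of the block of $x$. On the trees $U'=1$, and on the two chosen links $U'$ is given by $y_c$.

Under Eq.~\eqref{eq:gauge} we have $\Phi_x\to z_c\Phi_xg_x^{-1}$, where
\begin{equation}
z_c=s(g_{x_c}\omega_c)^{-1}\,g_{x_c}\,s(\omega_c)\in Z .
\label{eq:cocycle}
\end{equation}
Therefore, for $x\in c$ and $x'\in c'$,
\begin{equation}
U'_{xx'}\to z_c\,U'_{xx'}\,z_{c'}^{-1},\qquad\psi'_x\to z_c\psi'_x .
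\label{eq:central}
\end{equation}
The internal gauge variables are invariant, and the other fields feel only the center.

The tree links and the $t_x$ with $x\neq x_c$ are related by successive group translations. At fixed $t$ the chosen links are translates of $A_c,B_c$, and at fixed $t$ and $\omega$ each free $U'_\ell$ is a translate of $U_\ell$. Invariance of the Haar measure and Eq.~\eqref{eq:nu} then give
\begin{equation}
\prod_\ell dU_\ell=\prod_{x\ne x_c}dt_x\ \prod_c d\omega_c\,d\nu(y_c)\prod_{\ell\ \rm free}dU'_\ell .
\label{eq:measure}
\end{equation}
Equation~\eqref{eq:new} is a gauge transformation, so it preserves the matter measure $D\psi$, the action $S$ and any gauge invariant function $O$. The integrals over $t$ and $\omega$ are trivial, and
\begin{equation}
\int\prod_\ell dU_\ell\,D\psi\ O[U,\psi]\,e^{-S[U,\psi]}=\int\prod_cd\nu(y_c)\prod_{\ell\ \rm free}dU'_\ell\,D\psi'\ O[U',\psi']\,e^{-S[U',\psi']} .
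\label{eq:path}
\end{equation}
The action keeps its local form. No additional variables are needed for PBC, since the loops that wind around the lattice are products of the $U'$.

\subsection{\label{sec:ham}Hamiltonian formalism}

The new variables define the Hilbert space
\begin{equation}
\cH_Z=\bigotimes_c\cH_c\ \otimes\bigotimes_{\ell\ \rm external}L^2(G),\qquad \cH_c=L^2(Y\times G^{k})\otimes\bigotimes_{x\in c}\cF_x ,
\label{eq:HZ}
\end{equation}
where $k$ is the number of free links inside the block. By Eq.~\eqref{eq:measure}, the map
\begin{equation}
(\cV\Psi)(t,\omega,U')=\rho(\Phi)\Psi(U)
\end{equation}
is unitary from the space of all wave functions onto $L^2(t,\omega)\otimes\cH_Z$. It is the product of two layers of gates. The first acts separately inside each block. The second multiplies each external link by the dressings of its endpoints, and its gates commute with one another. Conjugation by $\cV$ or $\cV^\dagger$ thus enlarges a support by at most a fixed number of blocks.

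In the new variables, a gauge transformation $g$ translates $(t,\omega)$ and acts on $\cH_Z$ by Eq.~\eqref{eq:central}, with the $\omega$-dependent parameters \eqref{eq:cocycle}. If $g$ is central and constant on each block, then $(t,\omega)$ is fixed and $z_c=g_{x_c}$. A physical state is therefore invariant under all the transformations \eqref{eq:central}. On such a state a general $g$ acts only on $(t,\omega)$, and it acts transitively, so the state does not depend on $(t,\omega)$. The converse is immediate. Hence $\cV$ identifies $\Hp$ with the subspace of $\cH_Z$ that is invariant under Eq.~\eqref{eq:central}.

This identification preserves locality in both directions. Given an observable $O$, let $O'$ be the partial expectation value of $\cV O\cV^\dagger$ in the constant function of $(t,\omega)$. It is supported near $O$, commutes with Eq.~\eqref{eq:central} and reproduces $O$ on physical states. Conversely, if $O'$ acts on $\cH_Z$ and commutes with Eq.~\eqref{eq:central}, then $1\otimes O'$ commutes with every gauge transformation, by the description just given. So $\cV^\dagger(1\otimes O')\cV$ is an observable supported near $O'$.

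To write the remaining constraint, we decompose $\cH_c=\bigoplus_q\cH_c^q$ according to the central charge $q\in\Zh$ of the matter. We decompose $L^2(G)$ according to the {\it flux} $e\in\Zh$, defined by $f(zU)=e(z)f(U)$; every value of $e$ occurs. Invariance under Eq.~\eqref{eq:central} reads
\begin{equation}
q_c=D_c,\qquad D_c\equiv\sum_{\ell\ {\rm out\ of}\ c}e_\ell-\sum_{\ell\ {\rm into}\ c}e_\ell .
\label{eq:gauss}
\end{equation}
Multiplying an external $U'_\ell$ by $z\in Z$ is the same as multiplying $U_\ell$ by $z$. The projectors on given $e_\ell$ are therefore observables of the original theory supported on the link $\ell$.

\subsection{Comments about the abelian construction}

The redundancy \eqref{eq:central} can always be removed with strings. On external links write
\begin{equation}
U'_\ell=s(U'_\ell Z)\,\zeta_\ell,\qquad\zeta_\ell\in Z ,
\label{eq:split}
\end{equation}
which factorizes the Haar measure of $G$ into those of $G/Z$ and $Z$. Choose a tree of external links that connects all the blocks to a block $o$, and let $\phi_c$ be the oriented product of the $\zeta_\ell$ from $o$ to $c$. Then $\phi_c\to z_o\phi_cz_c^{-1}$, and the fields
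\begin{equation}
U''_{xx'}=\phi_cU'_{xx'}\phi_{c'}^{-1},\qquad\psi''_x=\phi_c\psi'_x
\end{equation}
are invariant, apart from the global action of $z_o$ on $\psi''$. The $U''$ range over $s(G/Z)$ on the new tree and over $G$ on the other free links. The $\phi_c$ decouple as the $t_x$ did, so Eq.~\eqref{eq:path} holds in these variables. This completes the proof of (A).

For $G=U(1)$ no frame is needed, and the blocks may be single sites. With a comb-shaped tree, $\phi$, $U''$ and $\psi''$ become the compact versions of the vertex variables, sums of strips and dressed matter of Ref.~\cite{FPT}.

A string cannot be avoided as long as the new matter field is a centrally charged $\psi_x$ multiplied by a function of the gauge field. Indeed, a central transformation that is constant on the support of the dressing leaves the dressing unchanged and rotates $\psi_x$. The next Section therefore uses a transformation of a different kind.

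\section{\label{sec:center}Local elimination of the center}

We now assume Eq.~\eqref{eq:screen} and prove (B). By Eq.~\eqref{eq:gauss}, the charge of a block is already recorded in the surrounding fluxes. We can thus reset it to zero without losing information, provided that all the sectors $\cH_c^q$ are isomorphic and that the fermionic signs remain local.

\subsection{Charge sectors of a block}

Because of the factor $L^2(Y)$ in Eq.~\eqref{eq:HZ}, every non-zero subspace of $\cH_c$ with given charge and parity has countably infinite dimension. Any two of these subspaces can be exchanged by a unitary operator. We claim that, for large enough $b$, there are a homomorphism $\epsilon:\Zh\to\mathbb{Z}_2$ and even unitary operators $w_c(q)$ on $\cH_c$ such that
\begin{equation}
w_c(q)\,\gamma_c^{\epsilon(q)}\,\cH_c^0=\cH_c^q\qquad\text{for all }q\in\Zh .
\label{eq:w}
\end{equation}
Here $\gamma_c$ is an odd Hermitian unitary operator on $\cH_c$, needed only when $\epsilon\ne0$. There are two cases.

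Suppose first that some set of $m'$ unit cells has two states with equal charge and opposite parity. Then a block with at least $m+m'$ unit cells realizes every charge with both parities. We take $\epsilon=0$, and we let $w_c(q)$ exchange $\cH^0_c$ and $\cH_c^q$, separately for each parity.

Otherwise, the parity of any set of unit cells is a function of its charge. We may take the neutral states of a unit cell to be even, since the overall sign of a parity operator does not affect the grading of operators. Adding neutral cells shows that the function does not depend on the number of cells, and taking tensor products shows that it is additive. By Eq.~\eqref{eq:screen} it is a homomorphism $\epsilon$ defined on all of $\Zh$. We use blocks with at least $m$ unit cells. If $\epsilon\neq0$, we pick $q_1$ with $\epsilon(q_1)=1$ and let $\gamma_c$ exchange $\cH_c^{q}$ and $\cH_c^{q+q_1}$ for each $q\in\ker\epsilon$. Then $\gamma_c^{\epsilon(q)}\cH_c^0$ and $\cH_c^q$ are charge sectors of the same parity, and we let $w_c(q)$ exchange them. This proves Eq.~\eqref{eq:w}.

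\subsection{Solution of the Gauss law}

For an external link $\ell$ from $c$ to $c'$, let $S_\ell=(i\gamma_c\gamma_{c'})^{\epsilon(e_\ell)}$, where $e_\ell$ is now an operator. With any fixed ordering of the links, we define on $\cH_Z$ the unitary operator
\begin{equation}
J=J_wJ_S,\qquad J_w=\prod_cw_c(D_c),\qquad J_S=\prod_{\ell\ \rm external}S_\ell .
\label{eq:J}
\end{equation}
The factor $J_S$ is the identity when $\epsilon=0$. Otherwise it performs a bosonization of the type used in Refs.~\cite{CKR,ZC}.

Let $P_c$ be the projector on $q_c=0$, and $P^G_c$ the projector on $q_c=D_c$. For fixed fluxes, the number of factors $\gamma_c$ in $J_S$ equals $\epsilon(D_c)$ modulo two, because $\epsilon$ is a homomorphism. The factors $\gamma_{c'}$ with $c'\ne c$ commute with the even operator $P_c$. Equation~\eqref{eq:w} then gives
\begin{equation}
JP_cJ^\dagger=P^G_c .
\label{eq:PG}
\end{equation}
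Therefore $\cW=J^\dagger\cV$ maps $\Hp$ unitarily onto the full tensor product
\begin{equation}
\cK=\bigotimes_c\cH_c^0\ \otimes\bigotimes_{\ell\ \rm external}L^2(G).
\label{eq:K}
\end{equation}

\subsection{Locality}

The operator $J_w$ is a product of commuting even gates, each acting on one block and on the adjacent links. It and its inverse enlarge any support by $O(b)$.

Consider next $J_S$, with $\epsilon\ne0$. A physical state has total charge zero and is therefore even, and so is every vector of $\cK$. Only even operators need to be considered. Let $O$ be one, and let $C$ be the set of blocks that meet its support or are endpoints of an external link in its support. Call a link {\it near} if it touches $C$, and {\it far} otherwise. Two operators $S_\ell$ and $S_{\ell'}$ commute, unless the links share exactly one block. In that case their exchange produces the sign $(-1)^{\epsilon(e_\ell)\epsilon(e_{\ell'})}$. Hence
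\begin{equation}
J_S=\sigma\,S_{\rm near}S_{\rm far}=\sigma'\,S_{\rm far}S_{\rm near},
\end{equation}
where $\sigma$ and $\sigma'$ are products of such signs over pairs made of a near and a far link. The block shared by such a pair is outside $C$, so neither link is in the support of $O$. Thus $\sigma$ and $\sigma'$ commute with $O$, and they also commute with every $S_\ell$. The operator $S_{\rm far}$ commutes with $O$ because their supports are disjoint. We obtain
\begin{equation}
J_SOJ_S^\dagger=S_{\rm near}OS_{\rm near}^\dagger,\qquad J_S^\dagger OJ_S=S_{\rm near}^\dagger OS_{\rm near}.
\end{equation}
So $J$ and $J^\dagger$ enlarge supports by $O(b)$.

To verify (L1), take an observable and the operator $O'$ associated with it in Sec.~\ref{sec:ham}. It commutes with every $P_c^G$. By Eq.~\eqref{eq:PG}, $J^\dagger O'J$ commutes with every $P_c$, and it restricts to $\cK$ without any further growth of its support.

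To verify (L2), take an operator $O$ on $\cK$ and extend it by zero outside $\cH_c^0$ on the blocks of its support. Then $JOJ^\dagger$ is supported near $O$ and commutes with every $P^G_c$. We multiply it by $P_c^G$ for all the blocks whose transformation \eqref{eq:central} overlaps its support. This does not change its action on physical states, and the product commutes with all the transformations \eqref{eq:central}. By Sec.~\ref{sec:ham} it comes from an observable supported within $O(b)$ of $O$. Since $b$ does not depend on $N$, statement (B) follows.

\section{\label{sec:nogo}Theories with an unscreened center}

We now suppose that $mQ\ne\Zh$ for every $m$, and we let $\cW$ be an arbitrary reformulation of range $r$. Nothing is assumed about the dimensions of the factors $\cK_j$. The proof of (C) rests on two observations.

First, let $P$ and $P'$ be even observables that are projectors, non-zero on $\Hp$, with supports more than $2r$ apart. By (L1) their images act on different factors of $\cK$, so
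\begin{equation}
PP'\ne0\quad\text{on }\Hp .
\label{eq:indep}
\end{equation}
An independence argument of this type is used in one dimension in Ref.~\cite{Li}. Second, by Sec.~\ref{sec:ham}, any configuration of external fluxes occurs in some physical state, provided that each $D_c$ is a charge available in the block $c$.

\subsection{Periodic boundary conditions}

Take two parallel planes $\Sigma$ and $\Sigma'$ of external links pointing in the direction $\hat1$, at distance $N/2-O(b)$. Let $f$ and $f'$ be the total fluxes through them. By Eq.~\eqref{eq:gauss}, $f'-f\in mQ$, where $m$ is the number of unit cells between the planes. Choose $q\notin mQ$. The value $f=0$ occurs when all fluxes vanish, and the value $f'=q$ occurs for a line of flux $q$ that winds around the lattice. The two values cannot occur together. Equation~\eqref{eq:indep} then requires
\begin{equation}
r\ge N/4-O(b).
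\label{eq:pbc}
\end{equation}

For QED and for pure $SU(n)$ theory, this bound needs (L1) only for the terms $E_\ell^2$ of the Hamiltonian. Let $P$ impose $E_\ell^2=0$ on $\Sigma$. Let $P'$ impose $E_\ell^2=0$ on all links of $\Sigma'$ but one, where $E_\ell^2$ equals $q^2$ for QED, or the fundamental Casimir for $SU(n)$. The projector $P$ is non-zero because the lattice cut along a plane has physical states. Multiplying a state of the lattice cut along $\Sigma'$ by a winding Wilson loop shows that $P'\ne0$. Now $P$ forces $f=0$, while $P'$ forces $f'=\pm q$ or $f'=\pm1$, respectively. So again $PP'=0$.

\subsection{Open boundary conditions}

Assume that $r\le N/(12d)$, with $N$ large. We first show that some element of the center acts trivially on the matter.

Let $R\subset R'$ be cubes made of blocks, placed in the middle of the lattice. The side of $R$ is between $N/2-b$ and $N/2$. The shell $R'\setminus R$ has thickness $2r+O(b)$, chosen so that the links leaving $R$ and those leaving $R'$ are more than $2r$ apart. Let $m$ and $m'$ be the numbers of unit cells in $R$ and in the shell. Since $(1+8r/N)^d\le e^{2/3}<2$, we have $m'<m$ for large $N$.

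Every $q\in mQ$ occurs as the flux out of $R$: the exterior has room for the charge $-q$, and on a connected graph any set of charges with zero sum is the divergence of some flux. The value zero occurs as the flux out of $R'$. By Eq.~\eqref{eq:indep} the two values occur together, so the shell can carry the charge $-q$. Using $0\in Q=-Q$, we find
\begin{equation}
m'Q\subset(m'+1)Q\subset mQ\subset m'Q .
\end{equation}
Thus $m'Q$ is stable under the addition of $Q$, and it is a subgroup of $\Zh$. It is a proper subgroup by assumption. By Pontryagin duality, some $z\in Z$ with $z\ne1$ acts trivially on the matter of every unit cell.

We now use the fact that a Wilson loop charged under $z$ cannot be generated by small observables along it \cite{CHMP}. Let $\Sigma$ be a plane of external links in the direction $\hat1$, at $x_1=N/2+O(b)$. Multiplying all its links by $z$ is a gauge transformation, namely the one equal to $z$ on one side of the plane. Let $\Xi$ be the observable that multiplies by $z$ only the links of $\Sigma$ with $x_2>N/2$. An observable that misses this half of $\Sigma$ commutes with $\Xi$. By gauge invariance, so does an observable that misses the other half.

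Take a square loop of side $N/2+O(1)$ in the $(1,2)$ plane, centered on the boundary between the two halves. Let $L$ be its trace in an irreducible representation where $z$ acts as a phase $\lambda\ne1$. The loop crosses each half once, so
\begin{equation}
\Xi\,L\,\Xi^\dagger=\lambda^{\pm1}L .
\label{eq:link}
\end{equation}
By (L1), $\cW L\cW^\dagger$ lies in the von Neumann algebra generated by the factors $\cK_j$ within distance $r$ of the loop. By (L2), an operator on one of these factors comes from an observable supported in a ball of radius $r$ around it. Such a ball cannot meet both halves of $\Sigma$, because $2r\leq N/12$ while the loop stays at distance $N/4-O(b)$ from their common boundary. All these observables commute with $\Xi$, and hence so does $L$ on $\Hp$.

Together with Eq.~\eqref{eq:link}, this gives $L=0$ on $\Hp$. But $L$ is the multiplication by a non-zero analytic function, which vanishes only on a null set. The contradiction proves (C).

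Auxiliary variables that are neutral and unconstrained do not change $Q$, so adding them does not affect either bound.

\section{\label{sec:pure}Pure gauge theories in $(2+1)$ dimensions}

For pure gauge theories with OBC, the contradiction above relied on a large loop and on (L2). It leaves room for a duality under which the Hamiltonian stays local, as happens for abelian groups in the plane \cite{Wegner,KaS}. The block construction extends this duality to every $G$.

Let $d=2$, with OBC and $Q=\{0\}$. By Eq.~\eqref{eq:split}, each external link carries $L^2(G/Z)\otimes\ell^2(\Zh)$, and the constraint $D_c=0$ involves only the second factor. The blocks and the external links form a connected planar graph, whose bounded faces are the plaquettes $p$ not contained in a single block. A flux without divergence on this graph has a unique representation
\begin{equation}
e_\ell=h_{p_L(\ell)}-h_{p_R(\ell)},\qquad h_p\in\Zh ,
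\label{eq:height}
\end{equation}
where $p_L$ and $p_R$ are the faces to the left and to the right of $\ell$, and $h=0$ on the exterior face. Therefore
\begin{equation}
\Hp\simeq\bigotimes_c\cH_c\ \otimes\bigotimes_{\ell\ \rm external}L^2(G/Z)\ \otimes\bigotimes_p\ell^2(\Zh),
\label{eq:dual}
\end{equation}
with no constraint.

An observable supported in a rectangle gives an operator $O'$ supported in a slightly larger rectangle $R$ of blocks. Its matrix elements between the fluxes $e$ and $e+\delta e$ depend on $e$ only inside $R$. They vanish unless $\delta e$ is supported in $R$ and, since $O'$ commutes with Eq.~\eqref{eq:central}, has no divergence. Applying Eq.~\eqref{eq:height} to $R$, such a $\delta e$ corresponds to a change of $h$ on the plaquettes inside $R$ only. So $O'$ changes the heights only inside $R$, with amplitudes that depend only on the heights adjacent to the links of $R$. This proves (D).

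Each term of the Kogut--Susskind Hamiltonian lies in a small rectangle. The dual Hamiltonian on the space \eqref{eq:dual} thus has finite range, for any $G$ and any coupling.

\section{\label{sec:qcd}QCD}

\subsection{The new degrees of freedom}

Consider $SU(3)$ with staggered quarks in $d=3$, and take blocks of $2\times2\times2$ sites. Of the 12 internal links, 7 form the tree, 2 give $y_c$ and $k=3$ are free. There are 12 external links per block. Since $\dim Y=8$, each block has $8+3\cdot8+12\cdot8=128$ real gauge variables. This matches two polarizations for each of the 8 gluons at each of the 8 sites.

A block has 24 quark modes, and its charge $q_c$ is the quark number modulo 3. All six combinations $(q,p)$ of charge and parity occur, so $\epsilon=0$. Let $v^{q,p}_a$, with $0\le a<n_{q,p}$, be an orthonormal basis of the corresponding Fock sector. Let $u_0,u_1,\dots$ be an orthonormal basis of $L^2(Y\times G^3)$. An explicit choice of $w_c(q)$ is the exchange
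\begin{equation}
u_j\otimes v_a^{0,p}\ \longleftrightarrow\ u_{j'}\otimes v_{a'}^{q,p},\qquad j\,n_{0,p}+a=j'\,n_{q,p}+a' .
\label{eq:perm}
\end{equation}
The gluons are needed in this step. The dimension of a Fock space is a power of two, so its three charge sectors never have equal dimensions.

The factor $\cH_c^0$ contains the states whose quark number is a multiple of three. Its odd operators, such as products of three $\psi'$, are the new gauge invariant fermions. The electric energy of an external link remains the Laplacian on its own factor $L^2(G)$. The hopping term across an external link $\ell$, from $x\in c$ to $x'\in c'$, becomes
\begin{equation}
\psi_x^\dagger U_\ell\psi_{x'}\ \longrightarrow\ \sum_{i,j}(U'_\ell)_{ij}\,\Big[w_c(D_c+1)^\dagger\,\psi'^\dagger_{x,i}\,w_c(D_c)\Big]\Big[w_{c'}(D_{c'}-1)^\dagger\,\psi'_{x',j}\,w_{c'}(D_{c'})\Big],
\end{equation}
since $U'_\ell$ raises $e_\ell$ by one. It involves two blocks and the links attached to them. With PBC and identical choices in all the blocks, the new Hamiltonian is invariant under translations by two sites.

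For $SU(2)$ with fundamental fermions, the charge is the fermion parity itself. Then $\epsilon(q)=q$, and one can take $w_c=1$ and $\gamma_c=\psi'_{x_c,1}+\psi'^\dagger_{x_c,1}$. The resulting theory is purely bosonic.

\subsection{Finite dimensional truncations}

The frames are singular on some configurations, so one has to check that simple states of $\cK$ have finite energy and suffice to describe the spectrum. Let $G=SU(n)$ with fundamental fermions, on a fixed lattice. Let $H$ be a positive multiple of $\sum_\ell E_\ell^2$ plus a sum of bounded local observables. Then $H$ has compact resolvent, and its form domain is the gauge invariant part of the Sobolev space $H^1$.

The frames fail to exist on a closed gauge invariant set $\mathcal{S}$, where some $A_c$ has a repeated eigenvalue or some entry $(B'_c)_{i,i+1}$ vanishes. The first condition has codimension three and the second has codimension two, so $\mathcal{S}$ is a finite union of submanifolds of codimension at least two. Such a set has zero $H^1$ capacity, and the smooth functions that vanish near a compact set of zero capacity are dense in $H^1$ \cite{capacity}. Averaging over gauge transformations, we see that the smooth physical wave functions vanishing near $\mathcal{S}$ are a core for the quadratic form of $H$.

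Let $\mathcal{M}$ be the manifold of the variables $y_c$ and of the free $U'_\ell$. The map $(\Phi,U')\mapsto U$ is a smooth finite covering of the complement of $\mathcal{S}$, and its deck transformations are the central ones. So $\cV$ identifies the above core with the functions in $C_c^\infty(\mathcal{M};\cF)$ that are invariant under Eq.~\eqref{eq:central}. If a sequence of these converges in $C^1$, with supports in a fixed compact set, then the original wave functions converge in $H^1$. Density is meant in this sense in the next paragraph.

We obtain the basis $u_j$ by orthonormalizing a countable dense family in $C_c^\infty(Y\times G^k)$. We choose $w_c$ and $\gamma_c$ so that they permute the vectors $u_j\otimes v_a^{q,p}$, as in Eq.~\eqref{eq:perm}. On the external links we use the matrix elements of the irreducible representations, which have definite flux. Let $\mathcal{D}$ be the linear span of the products of these basis vectors. It is dense in $C_c^\infty(\mathcal{M};\cF)$, and it is preserved by $J$, $J^\dagger$, $P_c$ and $P_c^G$. Each $P^G_c$ is an average over a finite group that acts smoothly, so $\prod_cP_c^G\,\mathcal{D}$ is still a form core. By Eq.~\eqref{eq:PG}, its image under $J^\dagger$ is $\mathcal{D}\cap\cK$, the span of the product basis of $\cK$.

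Now keep the first $M$ basis vectors in each factor of Eq.~\eqref{eq:K}, and let $H_M$ be the compression of $\cW H\cW^\dagger$ to their tensor product. Compression to a product subspace does not enlarge supports, so the range of $H_M$ is bounded independently of $M$ and $N$. These subspaces increase with $M$ and exhaust a form core. The min-max principle then gives, for each eigenvalue counted with multiplicity,
\begin{equation}
\lambda_i(H_M)\searrow\lambda_i\big(H|_{\Hp}\big)\qquad\text{as }M\to\infty .
\end{equation}
This proves (E).

\section{\label{sec:appl}Applications of the formalism}

The criterion \eqref{eq:screen} can be read off from the field content. Table~\ref{tab} lists some examples.

\begin{table}[h]
\caption{\label{tab}Existence of a reformulation with range independent of $N$, for $d\ge2$.}
\begin{ruledtabular}
\begin{tabular}{llcc}
Gauge group & Matter & $\Zh$ & Local reformulation\\
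\hline
$SU(n)$ & fundamental fermions & $\mathbb{Z}_n$ & yes\\
$SO(3)$, $G_2$, $F_4$, $E_8$ & any or none & $0$ & yes\\
$U(1)$ & scalar of unit charge & $\mathbb{Z}$ & yes (unitary gauge)\\
$[SU(3)\times SU(2)\times U(1)]/\mathbb{Z}_6$ & quarks, leptons, Higgs & $\mathbb{Z}$ & yes\\
$SU(3)\times SU(2)\times U(1)$ & quarks, leptons, Higgs & $\mathbb{Z}_3\times\mathbb{Z}_2\times\mathbb{Z}$ & no\\
$SU(n)$ & adjoint or none & $\mathbb{Z}_n$ & no\\
$U(1)$, $U(n)$ & fermions & $\mathbb{Z}$ & no\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the fourth row the central charge is six times the hypercharge. The Higgs field at one site supplies all the multiples of three, and the quarks supply the residues. In the fifth row a $\mathbb{Z}_6$ subgroup acts trivially on all the matter. These two rows concern the Hilbert space and say nothing about the construction of a chiral Hamiltonian. The last row shows that a complete spectrum of charges is not sufficient: fermions generate all of $\mathbb{Z}$, but the Pauli principle bounds the charge of a bounded region.

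Sections~\ref{sec:block} and \ref{sec:center} use the geometry only through the existence of bounded connected blocks with two loops and enough unit cells. Statement (B) therefore holds also on triangular, kagome and other non-bipartite lattices, and on a two-leg ladder. A chain has no such blocks, in agreement with Ref.~\cite{Li}.

Finally, every product state in Eq.~\eqref{eq:K} is physical. Mean-field and tensor network ans\"atze in these variables need no projection, and their order parameters are local observables by (L2). They thus comply with Elitzur's theorem \cite{Elitzur}, which was one of the goals set in Ref.~\cite{FPT}.

\section{\label{sec:concl}Conclusions}

We extended the reformulation in terms of independent gauge invariant fields to all compact connected Lie groups and to general lattices. The only obstruction to making it local comes from the center. When bounded regions can carry every central charge, the Gauss law can be eliminated at finite range. When they cannot, the range must grow linearly with the size of the system.

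These results are consistent with the known obstructions. The theorem of Ref.~\cite{Garofalo} concerns canonical changes of variables that make the magnetic energy a sum of single-site terms. Our variables are not of that type, and our magnetic energy couples neighboring factors. The non-trivial center of the algebra of a region \cite{CHR} prevents a factorization along a sharp boundary, whereas our factors are localized only up to the distance $r$. Compared with the complete gauge fixing of Ref.~\cite{GKB}, the essential change is the use of one frame per block in place of one frame for the whole lattice.

Some questions remain open. The blocks hide part of the lattice symmetry, and we have not studied the continuum limit of the new variables. The truncations converge, but we have no estimate of the rate, in particular at weak coupling. Their practical value will depend on a good choice of the basis $u_j$ and of the operators $w_c$, both of which the construction leaves largely free.

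\end{document}
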